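\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\RE{\mathbb R}
\def\ve{\varepsilon}
\def\uf{u_{\rm free}}
\def\De{\mathcal D_{\varepsilon}}
\def\K{\mathcal K}

\title[A short proof of the point scatterer approximation]{A short time-domain proof of the point scatterer approximation for wave dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider waves in $\RE^{3}$ meeting an inclusion of size $\ve$ in which the speed of propagation is $\ve$. Mantile and Posilicano proved that, to first order, the solution is a free wave plus a spherical wave whose amplitude is determined by the spectrum of the Newton potential operator. We give a short proof based on Kirchhoff's formula and conservation of energy, with no Laplace transform and no resolvent expansion. Under the same hypotheses, it bounds the $L^{2}(\RE^{3})$-norm of the remainder by $C\ve^{3/2}(1+t)^{7/2}$ for all $t\ge0$. This extends the time range of the approximation from $\ve^{-\tau}$, $\tau<1/11$, to $\ve^{-\tau}$, $\tau<1/7$.
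\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega\subset\RE^{3}$ be a bounded open set containing the origin. For $0<\ve<1$, put
$$
\Omega_{\ve}:=\ve\Omega\,,\qquad \rho_{\ve}:=\ve^{-2}\chi_{\Omega_{\ve}}+\chi_{\RE^{3}\backslash\Omega_{\ve}}\,.
$$
We compare, for $t\ge0$, the solutions of the Cauchy problems
\begin{equation}\label{cp}
\begin{cases}
\rho_{\ve}\,\partial_{tt}u_{\ve}=\Delta u_{\ve}+f\\
u_{\ve}(0)=\phi\\
\partial_{t}u_{\ve}(0)=\psi\,,
\end{cases}
\qquad
\begin{cases}
\partial_{tt}\uf=\Delta\uf+f\\
\uf(0)=\phi\\
\partial_{t}\uf(0)=\psi\,.
\end{cases}
\end{equation}

At a fixed frequency, the inclusion $\Omega_{\ve}$ acts as a point scatterer in the sense of Foldy \cite{Foldy}. It resonates near the frequencies $\lambda_{k}^{-1/2}$, where the $\lambda_{k}$ are the eigenvalues of the Newton potential operator
$$
N_{0}:L^{2}(\Omega)\to L^{2}(\Omega)\,,\qquad N_{0}g(x):=\int_{\Omega}\frac{g(y)}{4\pi|x-y|}\,dy\,;
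$$
see \cite{ADFMS}, \cite{MP2}. The time-domain counterpart of this picture is due to Mantile and Posilicano \cite[Theorem 5.1]{MP}. For $f=0$ and for $\phi,\psi\in H^{6}(\RE^{3})$ supported outside $\Omega_{\ve}$, they obtain
\begin{equation}\label{exp}
u_{\ve}=\uf+\ve(\ve^{2}-1)\,v+r_{\ve}+r'_{\ve}\,,
\end{equation}
where $v$ is the spherical wave
\begin{equation}\label{v}
v(t,x)=H(t-|x|)\,\frac{q(t-|x|)}{4\pi|x|}\,,\qquad q=\sum_{k=1}^{\infty}q_{k}\,,
\end{equation}
and $q_{k}$, given in \eqref{qk} below, is a forced oscillator of frequency $\lambda_{k}^{-1/2}$. For $0<\tau<\frac1{11}$, $0<\tau'<\frac19$ and small $\ve$, their remainders satisfy
\begin{equation}\label{old}
\begin{aligned}
\sup_{0<t\le\ve^{-\tau}}\|r_{\ve}(t)\|&\lesssim\ve^{1+(1-11\tau)/2}\,\|\Delta^{3}\psi\|\,,\\
\sup_{0<t\le\ve^{-\tau'}}\|r'_{\ve}(t)\|&\lesssim\ve^{1+(1-9\tau')/4}\,\|\Delta^{3}\phi\|
\end{aligned}
\end{equation}
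in $L^{2}(\RE^{3})$. Their proof factorizes the resolvent, inverts one factor by a Neumann series below an $\ve$-dependent frequency cutoff, and estimates the resulting contour integrals one at a time.

Here we give a shorter proof. Theorem \ref{T1} establishes \eqref{exp}, for all $\ve\in(0,1)$ and $t\ge0$, with
$$
\|r_{\ve}(t)\|\lesssim\ve^{3/2}(1+t)^{7/2}\|\Delta^{3}\psi\|\,,\qquad
\|r'_{\ve}(t)\|\lesssim\ve^{3/2}(1+t)^{5/2}\|\Delta^{3}\phi\|\,.
$$
These bounds imply \eqref{old}. The results of \cite{MP} on source terms and on the effective dynamics follow by superposition, in Theorems \ref{T2} and \ref{T3}. No result of \cite{MP} is used.

The idea is as follows. It is enough to treat $\psi=0$, $f=0$. The scattered wave is the retarded potential of the acceleration $p(t,y)=\partial_{tt}u_{\ve}(t,\ve y)$ inside the inclusion. Hence $p$ solves an integral equation with delays of order $\ve$, which without the delays reduces to $N_{0}\ddot p+p=\Delta\uf(t,0)$. Dropping the delays gains a factor $\ve$ and costs one time derivative. Solving the reduced equation uniformly over the modes costs another. So we need to bound $p^{(4)}$, and conservation of energy gives at once $\|p^{(4)}\|\le\ve^{-1/2}\|\Delta^{3}\phi\|$. This bound is singular, but its product with $\ve$ is already as small as the other errors. We therefore need neither a uniform a priori estimate of the interior field nor the inverse of the $\ve$-dependent integral operator. The other errors are controlled by the $L^{2}$-modulus of continuity of the truncated Newton kernel.

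Several ingredients come from earlier work. The weighted space of Section \ref{S3}, and the observation that the perturbed and free generators have the same powers on the data, are taken from \cite{MP}. The retarded Lippmann--Schwinger equation is classical; see Lechleiter and Monk \cite{LM}. Closest to our approach is the work of Sini and Wang \cite{SW}, who analyze that equation for this model through the eigenfunctions of $N_{0}$; Senapati, Sini and Wang \cite{SSW} extend it to variable backgrounds. These two papers treat zero Cauchy data on a fixed time interval, with pointwise errors away from the inclusion. Li and Sini \cite{LS} expand the delays to higher order for a Minnaert bubble, and indicate that their method adapts to the present regime. They reach times of order $1/\ve$, which we do not, but work with zero Cauchy data, weighted $L^{2}$-norms and sixteen time derivatives of the source. Our contribution is the set of estimates that closes the time-domain argument in a few lines, in the norm and with the regularity of \cite{MP}.

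\begin{remark}
An inclusion shrinking to any other point is covered by a translation. Neither connectedness of $\Omega$ nor regularity of its boundary is needed.
\end{remark}

\section{Notation}
\noindent$\bullet$ $\|\cdot\|$ is the norm of $L^{2}(\RE^{3})$ or of $L^{2}(\Omega)$, and $\langle\cdot,\cdot\rangle$ is the scalar product of $L^{2}(\Omega)$. The norm of $L^{2}((0,T)\times\Omega)$ is $\|\cdot\|_{T}$.
\vskip4pt\noindent$\bullet$ $\De$ is the closed subspace of $H^{6}(\RE^{3})$ consisting of the functions that vanish on $\Omega_{\ve}$.
\vskip4pt\noindent$\bullet$ $H$ is the Heaviside function and $\RE_{+}=[0,\infty)$. Dots and superscripts $(j)$ denote time derivatives. Functions on $\RE_{+}$ are extended by zero to negative times.
\vskip4pt\noindent$\bullet$ If $g\in C^{1}(\RE_{+},L^{2}(\Omega))$ and $g(0)=0$, we use the representative $g(t,y)=\int_{0}^{t}\dot g(s,y)\,ds$. For a.e.\ $y$, it is locally absolutely continuous in $t\in\RE$.
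\vskip4pt\noindent$\bullet$ $a\lesssim b$ means $a\le Cb$, where $C$ depends only on $\Omega$ unless otherwise stated.

\section{The model operator and the retarded equation}\label{S3}
Let $A_{\ve}:=\rho_{\ve}^{-1}\Delta$, with domain $H^{2}(\RE^{3})$. In $L^{2}(\RE^{3},\rho_{\ve}dx)$, the operator $-A_{\ve}$ is the one associated with the closed form $\|\nabla u\|^{2}$ on $H^{1}(\RE^{3})$, so it is self-adjoint and non-negative. Hence $C_{\ve}(t):=\cos(t(-A_{\ve})^{1/2})$ is a contraction of that space. We also put $C_{0}(t):=\cos(t(-\Delta)^{1/2})$.

Let $\phi,\psi\in\De$ and $f\in L^{1}_{\rm loc}(\RE_{+},\De)$. Since $\rho_{\ve}^{-1}f=f$, the mild solution of the first problem in \eqref{cp}, which is the classical one whenever that exists, is
\begin{equation}\label{duh}
u_{\ve}(t)=C_{\ve}(t)\phi+\int_{0}^{t}C_{\ve}(s)\psi\,ds+\int_{0}^{t}\!\int_{0}^{t-s}C_{\ve}(\sigma)f(s)\,d\sigma\,ds\,.
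\end{equation}
The same formula with $C_{0}$ gives $\uf$.

For $0\le\ve<1$, define the retarded potential
$$
V_{\ve}g(t,x):=\int_{\Omega}\frac{g(t-|x-\ve y|,y)}{4\pi|x-\ve y|}\,dy\,,\qquad x\in\RE^{3}\,.
$$
By Minkowski's inequality and polar coordinates centered at $\ve y$,
\begin{equation}\label{Vb}
\|V_{\ve}g(t)\|\le\int_{\Omega}\Big(\frac1{4\pi}\int_{0}^{t}|g(s,y)|^{2}ds\Big)^{1/2}dy\lesssim\|g\|_{t}\,.
\end{equation}

\begin{lemma}\label{Lp}
Let $\phi\in\De$, $\psi=0$, $f=0$, and put $p(t,y):=\partial_{tt}u_{\ve}(t,\ve y)$ for $y\in\Omega$. Then $p\in C^{4}(\RE_{+},L^{2}(\Omega))$ and
\begin{equation}\label{en}
\|p^{(4)}(t)\|\le\ve^{-1/2}\|\Delta^{3}\phi\|\,.
\end{equation}
Moreover, for $0\le j\le4$, one has $p^{(j)}(0)=0$ and
\begin{equation}\label{LS}
\partial_{t}^{j}u_{\ve}=\partial_{t}^{j}\uf+\ve(\ve^{2}-1)\,V_{\ve}p^{(j)}\,.
\end{equation}
\end{lemma}

\begin{proof}
For $n\le3$, the function $\Delta^{n}\phi$ vanishes on the open set $\Omega_{\ve}$. Thus $\phi\in{\rm dom}(A_{\ve}^{3})$ and $A_{\ve}^{n}\phi=\Delta^{n}\phi$. By the spectral theorem, $u_{\ve}$ and $\uf$ belong to $C^{6}(\RE_{+},L^{2})\cap C^{4}(\RE_{+},H^{2})$. Their time derivatives at $t=0$ agree up to order six and vanish on $\Omega_{\ve}$: the one of order $2n$ is $\Delta^{n}\phi$, and the odd ones are zero. In particular, $p^{(j)}(0)=0$. Since $\partial_{t}^{6}u_{\ve}(t)=C_{\ve}(t)\Delta^{3}\phi$,
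$$
\ve\,\|p^{(4)}(t)\|^{2}=\int_{\Omega_{\ve}}\rho_{\ve}|\partial_{t}^{6}u_{\ve}(t)|^{2}dx\le\int_{\RE^{3}}\rho_{\ve}|\Delta^{3}\phi|^{2}dx=\|\Delta^{3}\phi\|^{2}\,.
$$
The function $w=\partial_{t}^{j}(u_{\ve}-\uf)$ has zero Cauchy data and solves
$$
\partial_{tt}w-\Delta w=F:=(1-\ve^{-2})\,\chi_{\Omega_{\ve}}\partial_{t}^{j+2}u_{\ve}\,.
$$
Kirchhoff's formula for this problem reads
$$
w(t,x)=\int_{\Omega_{\ve}}\frac{F(t-|x-z|,z)}{4\pi|x-z|}\,dz\,.
$$
For smooth $F$, see \cite[Section 2.4.2]{Evans}. It extends to $F\in L^{2}((0,t)\times\Omega_{\ve})$ by density, using Duhamel's formula on the left and \eqref{Vb} on the right. The substitution $z=\ve y$ gives \eqref{LS}.
\end{proof}

\section{Kernel estimates}
Let $E_{t}(x):=H(t-|x|)/(4\pi|x|)$ be the truncated Newton kernel. Polar coordinates give its norm and its Fourier transform:
\begin{equation}\label{E}
\|E_{t}\|^{2}=\frac t{4\pi}\,,\qquad
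\widehat E_{t}(\zeta)=\int_{0}^{t}\frac{\sin(s|\zeta|)}{|\zeta|}\,ds=\frac{1-\cos(t|\zeta|)}{|\zeta|^{2}}\,.
\end{equation}
The second identity shows that
\begin{equation}\label{C0}
C_{0}(t)\varphi=\varphi+E_{t}*\Delta\varphi\,,\qquad\varphi\in H^{2}(\RE^{3})\,.
\end{equation}
By Plancherel's theorem and scaling, it also shows that, uniformly in $t$,
\begin{equation}\label{mod}
\|E_{t}(\cdot-\xi)-E_{t}\|^{2}\lesssim\int_{\RE^{3}}\frac{\min\{1,|\xi|^{2}|\zeta|^{2}\}}{|\zeta|^{4}}\,d\zeta\lesssim|\xi|\,.
\end{equation}
We apply \eqref{mod} first to the incoming wave and then to the outgoing one.

\begin{lemma}\label{Lh}
Let $\phi\in\De$, $\psi=0$, $f=0$, and put $h(t):=\Delta\uf(t,0)$. Then $h\in C^{2}(\RE_{+})$, $h(0)=\dot h(0)=0$,
\begin{equation}\label{h}
h(t)=\int_{|y|<t}\frac{\Delta^{2}\phi(y)}{4\pi|y|}\,dy\,,\qquad|\ddot h(t)|\lesssim t^{1/2}\|\Delta^{3}\phi\|\,,
\end{equation}
and
\begin{equation}\label{hol}
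|\partial_{t}^{3}\uf(t,\ve x)-\dot h(t)|\lesssim\ve^{1/2}\,t\,\|\Delta^{3}\phi\|\,,\qquad x\in\Omega\,.
\end{equation}
\end{lemma}

\begin{proof}
Point values make sense because $\uf\in C^{4}(\RE_{+},H^{2})$ and $H^{2}(\RE^{3})$ embeds in the bounded continuous functions. Apply \eqref{C0} to $\Delta\phi$ and $\Delta^{2}\phi$, which vanish on $\Omega_{\ve}$. This gives
$$
\partial_{t}^{2}\uf(t)=E_{t}*\Delta^{2}\phi\,,\qquad\partial_{t}^{4}\uf(t)=E_{t}*\Delta^{3}\phi\qquad\text{on }\Omega_{\ve}\,.
$$
The Cauchy--Schwarz inequality and \eqref{E} yield \eqref{h}. With \eqref{mod} in place of \eqref{E}, we get $|\partial_{t}^{4}\uf(t,\ve x)-\ddot h(t)|\lesssim\ve^{1/2}\|\Delta^{3}\phi\|$. Integrate this in time, using $\partial_{t}^{3}\uf(0)=0$.
\end{proof}

Inside the inclusion, the rescaled retarded potential is
$$
N_{\ve}g(t,x):=\ve\,V_{\ve}g(t,\ve x)=\int_{\Omega}\frac{g(t-\ve|x-y|,y)}{4\pi|x-y|}\,dy\,,\qquad x\in\Omega\,.
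$$

\begin{lemma}\label{LV}
If $g\in C^{1}(\RE_{+},L^{2}(\Omega))$ and $g(0)=0$, then
\begin{align}
\|(V_{\ve}-V_{0})g(t)\|&\lesssim\ve^{1/2}\int_{0}^{t}\|\dot g(s)\|\,ds\,,\label{out}\\
\|(N_{\ve}-N_{0})g\|_{T}&\lesssim\ve\,\|\dot g\|_{T}\,.\label{in}
\end{align}
\end{lemma}

\begin{proof}
Writing $g$ as the integral of $\dot g$, we find
\begin{align*}
(V_{\ve}-V_{0})g(t,x)&=\int_{0}^{t}\!\int_{\Omega}\big(E_{t-s}(x-\ve y)-E_{t-s}(x)\big)\,\dot g(s,y)\,dy\,ds\,,\\
(N_{\ve}-N_{0})g(t,x)&=-\frac\ve{4\pi}\int_{\Omega}\int_{0}^{1}\dot g(t-\theta\ve|x-y|,y)\,d\theta\,dy\,.
\end{align*}
Minkowski's inequality and \eqref{mod} give \eqref{out}. In the second line, a delay does not increase the $L^{2}(0,T)$-norm. So, for each $x\in\Omega$, that line has $L^{2}(0,T)$-norm at most $\frac\ve{4\pi}\int_{\Omega}\|\dot g(\cdot,y)\|_{L^{2}(0,T)}\,dy\lesssim\ve\|\dot g\|_{T}$.
\end{proof}

\subsection{The oscillators of the Newton potential operator}
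The kernel of $N_{0}$ is symmetric and square integrable on $\Omega\times\Omega$. Also, $\langle g,N_{0}g\rangle=(2\pi)^{-3}\int|\widehat g(\zeta)|^{2}|\zeta|^{-2}d\zeta>0$ for $g\ne0$. Hence $L^{2}(\Omega)$ has an orthonormal basis $\{e_{k}\}$ with $N_{0}e_{k}=\lambda_{k}e_{k}$ and $\lambda_{k}>0$. Put
$$
c_{k}:=|\langle e_{k},1\rangle|^{2}\,,\qquad\kappa_{k}(t):=1-\cos\big(t\lambda_{k}^{-1/2}\big)\,,
$$
so that $\sum_{k}c_{k}=|\Omega|$ and $0\le\kappa_{k}\le2$. The operator
$$
\K g(t):=\int_{0}^{t}\Big(1-\cos\big((t-s)N_{0}^{-1/2}\big)\Big)g(s)\,ds
$$
acts on the $k$-th coefficient of $g$ by convolution with $\kappa_{k}$. Therefore
\begin{equation}\label{K}
\|\K g(t)\|\le2\int_{0}^{t}\|g(s)\|\,ds\,,\qquad\|\K g\|_{T}\le2T\|g\|_{T}\,.
\end{equation}

\begin{lemma}\label{LK}
If $g\in C^{3}(\RE_{+},L^{2}(\Omega))$ and $g(0)=\dot g(0)=\ddot g(0)=0$, then $g=\K(\dot g+N_{0}g^{(3)})$.
\end{lemma}

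\begin{proof}
Let $z=\langle e_{k},g\rangle$. Since $\kappa_{k}(0)=\dot\kappa_{k}(0)=0$ and $\kappa_{k}+\lambda_{k}\ddot\kappa_{k}=1$, two integrations by parts give
$$
\int_{0}^{t}\kappa_{k}(t-s)\big(\dot z+\lambda_{k}z^{(3)}\big)(s)\,ds=\int_{0}^{t}(\kappa_{k}+\lambda_{k}\ddot\kappa_{k})(t-s)\,\dot z(s)\,ds=z(t)\,.
$$
\end{proof}

\section{Asymptotic dynamics}
\begin{theorem}\label{T1}
Let $0<\ve<1$, $\phi,\psi\in\De$ and $f=0$. Define $v$ by \eqref{v} with
\begin{equation}\label{qk}
\begin{aligned}
q_{k}(t):=|\langle e_{k},1\rangle|^{2}\int_{|y|<t}\bigg[&\bigg(1-\cos\frac{t-|y|}{\lambda_{k}^{1/2}}\bigg)\Delta^{2}\phi(y)\\
&+\frac1{\lambda_{k}^{1/2}}\sin\bigg(\frac{t-|y|}{\lambda_{k}^{1/2}}\bigg)\Delta\psi(y)\bigg]\frac{dy}{4\pi|y|}\,.
\end{aligned}
\end{equation}
Then $\sum_{k}q_{k}$ converges absolutely and locally uniformly, and for all $t\ge0$
$$
u_{\ve}(t)=\uf(t)+\ve(\ve^{2}-1)\,v(t)+r_{\ve}(t)+r'_{\ve}(t)\,,
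$$
where
\begin{align}
\|r'_{\ve}(t)\|&\lesssim(1-\ve^{2})\,\ve^{3/2}(1+t)^{5/2}\,\|\Delta^{3}\phi\|\,,\label{rphi}\\
\|r_{\ve}(t)\|&\lesssim(1-\ve^{2})\,\ve^{3/2}(1+t)^{7/2}\,\|\Delta^{3}\psi\|\,.\label{rpsi}
\end{align}
In particular, \eqref{old} holds, with the exponents of $\ve$ raised to $1+(1-7\tau)/2$ and $1+(1-5\tau')/2$.
\end{theorem}

\begin{proof}
By linearity, we may treat the two data separately.

\emph{The case $\psi=0$.} Normalize $\|\Delta^{3}\phi\|=1$, fix $t$ and set $T=1+t$. Let $p$ and $h$ be as in Lemmas \ref{Lp} and \ref{Lh}. Viewing $\dot h(s)$ as a constant function on $\Omega$, put $p_{0}:=\K\dot h$. By \eqref{h} and polar coordinates,
\begin{equation}\label{conv0}
q_{k}(t)=c_{k}\int_{0}^{t}\kappa_{k}(t-s)\,\dot h(s)\,ds\,,\qquad|q_{k}(t)|\lesssim c_{k}\,t^{5/2}\,.
\end{equation}
Hence the series converges as claimed and $q=\langle1,p_{0}\rangle$, that is, $v=V_{0}p_{0}$. By \eqref{LS} with $j=0$, the remainder is
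\begin{equation}\label{split}
r'_{\ve}=\ve(\ve^{2}-1)\big(V_{\ve}(p-p_{0})+(V_{\ve}-V_{0})p_{0}\big)\,.
\end{equation}

Since $\dot h(0)=0$, we have $\dot p_{0}=\K\ddot h$. So $\|\dot p_{0}(s)\|\lesssim s^{3/2}$ by \eqref{h} and \eqref{K}, and \eqref{out} gives
$$
\|(V_{\ve}-V_{0})p_{0}(t)\|\lesssim\ve^{1/2}T^{5/2}\,.
$$

By Lemma \ref{LK}, $p-p_{0}=\K\eta$ with $\eta:=\dot p+N_{0}p^{(3)}-\dot h$. Equation \eqref{LS} with $j=3$, restricted to $\Omega_{\ve}$ and rescaled, says that $\dot p=\partial_{t}^{3}\uf(\cdot,\ve\,\cdot)-(1-\ve^{2})N_{\ve}p^{(3)}$. Therefore
$$
\eta=\big(\partial_{t}^{3}\uf(\cdot,\ve\,\cdot)-\dot h\big)+\ve^{2}N_{0}p^{(3)}-(1-\ve^{2})(N_{\ve}-N_{0})p^{(3)}\,.
$$
By \eqref{en} and $p^{(3)}(0)=0$, we have $\|p^{(4)}\|_{T}\le\ve^{-1/2}T^{1/2}$ and $\|p^{(3)}\|_{T}\le\ve^{-1/2}T^{3/2}$. Using \eqref{hol} for the first term of $\eta$ and \eqref{in} for the third, we obtain
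$$
\|\eta\|_{T}\lesssim\ve^{1/2}T^{3/2}+\ve^{3/2}T^{3/2}+\ve^{1/2}T^{1/2}\lesssim\ve^{1/2}T^{3/2}\,.
$$
Now \eqref{Vb} and \eqref{K} give
$$
\|V_{\ve}(p-p_{0})(t)\|\lesssim\|\K\eta\|_{T}\lesssim\ve^{1/2}T^{5/2}\,.
$$
In view of \eqref{split}, this proves \eqref{rphi}. We also record that an integration by parts in \eqref{conv0} gives
\begin{equation}\label{conv}
q_{k}(t)=c_{k}\int_{0}^{t}\dot\kappa_{k}(t-s)\,h(s)\,ds\,,\qquad h(t)=\Delta\uf(t,0)\,.
\end{equation}

\emph{The case $\phi=0$.} Mark with a tilde the objects of the first case for the data $(\psi,0)$. By \eqref{duh}, $u_{\ve}$ and $\uf$ are the integrals over $(0,t)$ of $\tilde u_{\ve}$ and $\tilde u_{\rm free}$. Thus, by \eqref{C0},
$$
h(t):=\Delta\uf(t,0)=\int_{0}^{t}\tilde h(s)\,ds=\partial_{t}\tilde u_{\rm free}(t,0)=\frac d{dt}\int_{|y|<t}\frac{\Delta\psi(y)}{4\pi|y|}\,dy\,.
$$
In polar coordinates, \eqref{qk} is then again \eqref{conv}. Convolution commutes with integration from $0$, so $q_{k}(t)=\int_{0}^{t}\tilde q_{k}(s)\,ds$. By the bound in \eqref{conv0} we may sum over $k$, and $v(t)=\int_{0}^{t}\tilde v(s)\,ds$. Hence $r_{\ve}(t)=\int_{0}^{t}\tilde r'_{\ve}(s)\,ds$, and \eqref{rpsi} follows from \eqref{rphi}.
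\end{proof}

The next result contains \cite[Theorem 5.2]{MP}.

\begin{theorem}\label{T2}
Let $0<\ve<1$, $\phi=\psi=0$ and $f\in L^{1}_{\rm loc}(\RE_{+},\De)$. Define $v$ by \eqref{v} with
$$
q_{k}(t):=\frac{|\langle e_{k},1\rangle|^{2}}{\lambda_{k}^{1/2}}\int_{0}^{t}\!\int_{|y|<t-s}\sin\bigg(\frac{t-s-|y|}{\lambda_{k}^{1/2}}\bigg)\frac{\Delta f(s,y)}{4\pi|y|}\,dy\,ds\,.
$$
Then $u_{\ve}=\uf+\ve(\ve^{2}-1)\,v+\widehat r_{\ve}$, where
\begin{equation}\label{rf}
\|\widehat r_{\ve}(t)\|\lesssim(1-\ve^{2})\,\ve^{3/2}(1+t)^{7/2}\int_{0}^{t}\|\Delta^{3}f(s)\|\,ds\,.
\end{equation}
In particular, for $\tau>0$ and with constants depending also on $f$, $\alpha$ and $\tau$,
$$
\sup_{0<t\le\ve^{-\tau}}\|\widehat r_{\ve}(t)\|\lesssim\ve^{1+(1-7\tau)/2}\times
\begin{cases}
1&\text{in case {\rm(a)}}\\
\ln\ve^{-1}&\text{in case {\rm(b)}, }\alpha=-1\\
\ve^{-\tau(\alpha+1)}&\text{in case {\rm(b)}, }\alpha>-1\,,
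\end{cases}
$$
where {\rm(a)} means $f\in L^{1}(\RE_{+},H^{6}(\RE^{3}))$ and {\rm(b)} means $\|\Delta^{3}f(t)\|=O(t^{\alpha})$ as $t\to\infty$.
\end{theorem}

\begin{proof}
Mark with a superscript $s$ the objects of Theorem \ref{T1} for the data $(0,f(s))$. By \eqref{duh}, $u_{\ve}(t)=\int_{0}^{t}u_{\ve}^{s}(t-s)\,ds$, and likewise for $\uf$. The same relation holds for $q_{k}$ by definition. It holds for $q$ and $v$ by Fubini's theorem, since $|q_{k}^{s}(t)|\lesssim c_{k}t^{7/2}\|\Delta^{3}f(s)\|$. Hence $\widehat r_{\ve}(t)=\int_{0}^{t}r_{\ve}^{s}(t-s)\,ds$, and \eqref{rpsi} gives \eqref{rf}. For the last claim, integrate the bound on $\|\Delta^{3}f\|$; when $\alpha=-1$, use also $1-\ve^{2}\le2\ln\ve^{-1}$.
\end{proof}

\subsection{Effective dynamics}
We finally recover \cite[Theorem 5.3]{MP}. The source $f$ must appear in the effective equation below, although it is missing from the formula displayed there.

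\begin{theorem}\label{T3}
Let $0<\ve<1$, $\phi,\psi\in\De$, $f\in L^{1}_{\rm loc}(\RE_{+},\De)$ and $h(t):=\Delta\uf(t,0)$. Let $q=\sum_{k}q_{k}$, where
\begin{equation}\label{ode}
\lambda_{k}\ddot q_{k}+q_{k}=|\langle e_{k},1\rangle|^{2}\,h\,,\qquad q_{k}(0)=\dot q_{k}(0)=0\,.
\end{equation}
Let $u_{\ve,\rm eff}$ be the distributional solution, with Cauchy data $(\phi,\psi)$, of
$$
\partial_{tt}u_{\ve,\rm eff}=\Delta u_{\ve,\rm eff}+f+\ve(\ve^{2}-1)\,q(t)\,\delta_{0}\,.
$$
Then, for every $\tau>0$ and $0\le t\le\ve^{-\tau}$,
$$
\|u_{\ve}(t)-u_{\ve,\rm eff}(t)\|\lesssim\ve^{1+(1-7\tau)/2}\Big(\|\Delta^{3}\phi\|+\|\Delta^{3}\psi\|+\int_{0}^{t}\|\Delta^{3}f(s)\|\,ds\Big)\,.
$$
In cases {\rm(a)} and {\rm(b)} of Theorem \ref{T2}, if $\tau$ is small enough, this is $O(\ve^{1+\tau''})$ for some $\tau''\in(0,\frac12)$.
\end{theorem}

\begin{proof}
Formula \eqref{conv} holds in both cases of Theorem \ref{T1}. It is preserved by the superposition in the proof of Theorem \ref{T2}, and it is the variation of constants formula for \eqref{ode}. So $q$ is the sum of the amplitudes in those two theorems. The spherical wave \eqref{v} is the retarded solution of $\partial_{tt}v-\Delta v=q\,\delta_{0}$, whence $u_{\ve,\rm eff}=\uf+\ve(\ve^{2}-1)v$. It remains to add \eqref{rphi}, \eqref{rpsi} and \eqref{rf}.
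\end{proof}

\end{document}
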